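\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\cd}{c\`adl\`ag}

\begin{document}

\title[Subordinator limits of additive functionals]{A short proof of a
functional limit theorem for additive functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
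We give a short proof of the theorem of Taillefumier and \v Zitkovi\'c on the
$M_1$-convergence of additive functionals of positive recurrent diffusions to
L\'evy subordinators. A scalar linear differential equation replaces the
compactness argument of the original proof, and the symmetry of the Green
function replaces its analysis of Wronskians and boundary conditions. The
proof removes one hypothesis and yields an error bound for Laplace transforms.
We also obtain the limit theorems for Wright--Fisher and Feller diffusions
from a single application of It\^o's formula.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Related literature}
An additive functional of a rapidly recurrent Markov process has nearly
independent increments, so one expects it to be close to a L\'evy process. For
Gaussian limits, the classical tool is the martingale method of Papanicolaou,
Stroock and Varadhan \cite{PapStrVar77}. Stable limits were obtained by Jara,
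Komorowski and Olla \cite{JarKomOll09} for Markov chains, by B\'ethencourt
\cite{Bet21} for one-dimensional diffusions, and recently by Zhang
\cite{Zha26} for regenerative environments. Abi Jaber and De Carvalho
\cite{AbiDeC23} showed that integrated fast-reverting Feller diffusions
converge to an inverse-Gaussian subordinator in Skorokhod's $M_1$-topology.

The work closest to ours, and the source of all the limit theorems below, is
that of Taillefumier and \v Zitkovi\'c \cite{TaiZit24}. Motivated by models of
synchronous neural activity, they let both the diffusion and the functional
depend on $n$. Their main result, \cite[Theorem 2.4]{TaiZit24}, is a criterion
for convergence to a general subordinator, with a formula for its Laplace
exponent. Their proof, the only one we know of, has two parts. The first is an
abstract theorem for strong Markov processes. It is proved by establishing
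$M_1$-tightness, showing through a truncation argument that each limit point
has stationary and independent increments, and identifying the limit by means
of Skorokhod's representation. The second part evaluates a resolvent using the
fundamental solutions of a killed diffusion, their Wronskian and their
boundary behavior.

We draw on several known ideas. Proving convergence through conditional
expectations of resolvent type goes back to Kurtz \cite{Kur75}, and
asymptotically constant resolvents underlie the approach to metastability of
Landim, Marcondes and Seo \cite{LanMarSeo21}. The relations between Green
functions, local times and killing are due to It\^o and McKean
\cite{ItoMcK74}; see also \cite{PitYor03}. The passage from finite-dimensional
to $M_1$-convergence for monotone processes is standard; see \cite{Whi02}, and
\cite[Section 3.3]{WanXuZhu26} for a recent general version.

\subsection{Our contributions}
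We prove the four limit theorems of \cite{TaiZit24} in full generality,
without using any result of that paper.

\subsubsection{The general convergence result}
The proof rests on two observations about the process killed at rate
$\ld\,dt+\mu\,dA_n(t)$.

The first is that its mean residual lifetime is almost constant, because the
process soon returns to a fixed reset point $x_n$. This is seen by splitting
the resolvent at the next visit to $x_n$. The same splitting is used in
\cite{TaiZit24} at time $0$, to change the initial distribution. Used at
\emph{every} time, it shows that the survival function $f$ nearly satisfies
\[
  \int_t^\infty f(u)\,du=r f(t),
\]
the familiar equation that characterizes the exponential law. Solving it gives
the independence, the stationarity and the law of the limiting increments at
once. No tightness criterion on the path space, subsequence or coupling is
needed.

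The second is that the process is killed with probability one. Written in
terms of the Green function, this fact is the formula for the Laplace
exponent. Scale functions, fundamental solutions and boundary conditions do
not enter, and it does not matter whether $x_n$ is an interior point.

\subsubsection{The Wright--Fisher diffusion}
In \cite{TaiZit24}, the Wright--Fisher example requires uniform estimates on a
sequence of power series, and the Feller example requires Kummer functions. We
treat both with one computation, using a test function that does not depend on
$n$.

\subsection{The structure of the paper}
Section \ref{sec:general} proves the abstract theorem and the main theorem,
and Section \ref{sec:WF} treats the two examples. Appendix \ref{app} proves a
routine lemma on Laplace transforms that both sections use.

\section{Conditions for convergence}\label{sec:general}

A subordinator $A$ has Laplace exponent $\Phi$ if
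$\E[e^{-\mu A(t)}]=e^{-t\Phi(\mu)}$ for $t\geq0$ and $\mu>0$. We write
$A_n\Rightarrow\Phi$ to mean that $\Phi$ is the Laplace exponent of a
finite-valued subordinator, and that $A_n$ converges to it in law in the
$M_1$-topology on the space of \cd{} paths on $[0,\infty)$.

\subsection{Markov processes with a reset point}
For $n\in\N$, let $X_n$ be the coordinate process on the space of \cd{} paths
in a metric space $E_n$. This space carries the shifts $\theta_t$, a
probability measure $\PP_n$, and a filtration $\sF_n(t)$ containing the
completed natural one. We fix $x_n\in E_n$ and assume that the strong Markov
property holds at the stopping times
\[
  \sigma_n(t)=\inf\{u\geq t: X_n(u)=x_n\},\quad t\geq 0.
\]
Since $X_n$ is at $x_n$ at these times, this means that for each bounded
random variable $G$ there is a constant $\E_n^{x_n}[G]\in[\inf G,\sup G]$ such
that, for all $t\geq0$,
\begin{equation}\label{smp}
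  \E_n\big[G\circ\theta_{\sigma_n(t)}\,\big|\,\sF_n(\sigma_n(t))\big]
  =\E_n^{x_n}[G]\quad\text{a.s. on }\{\sigma_n(t)<\infty\}.
\end{equation}
Let $A_n$ be an adapted, \cd, nondecreasing process with $A_n(0)=0$ which is
additive: for each $s\geq0$, almost surely,
$A_n(t+s)=A_n(t)+A_n(s)\circ\theta_t$ for all $t\geq 0$. By right-continuity,
one null set serves for all $s$. We fix $\ld>0$ and, for $\mu>0$, set
\[
  Z_n(t)=\ld t+\mu A_n(t),\qquad
  Y_n=\int_0^\infty e^{-Z_n(t)}\,dt,\qquad
  r_n=\E_n^{x_n}[Y_n]\in[0,1/\ld].
\]
The following is \cite[Theorem 2.1]{TaiZit24}, with a second option added in
condition \ref{c3}.

\begin{theorem}\label{thm:abstract}
Assume that:
\begin{enumerate}[label=(\arabic*)]
\item\label{c1} $\PP_n[\sigma_n(t)\geq t+\eps]\to0$ for all $t\geq0$ and
  $\eps>0$.
\item\label{c2} $\E_n[b(A_n(t)-A_n(s))]\leq a(t-s)$ for all $n$ and
  $0\leq s<t$, where $a,b:[0,\infty)\to[0,\infty)$ are continuous and vanish
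  at $0$, and $b$ is concave and unbounded.
\item\label{c3} For each $\mu>0$, one of the sequences $\E_n[Y_n]$ and $r_n$
  has a limit $r(\mu)$.
\end{enumerate}
Then both sequences converge to $r(\mu)>0$, and $A_n\Rightarrow\Phi$ with
$\Phi(\mu)=1/r(\mu)-\ld$.
\end{theorem}

We use the following form of the continuity theorem for Laplace transforms. It
involves no Markov structure and is proved in Appendix \ref{app}.

\begin{lemma}\label{lem}
Let $A_n$ be adapted, \cd{} and nondecreasing, with $A_n(0)=0$ and
$\{A_n(1)\}_n$ tight in $\R$, and let $\Phi:(0,\infty)\to[0,\infty)$. Suppose
that
\begin{equation}\label{goal}
  \E_n\big[H_n e^{-\mu(A_n(t)-A_n(s))}\big]-e^{-(t-s)\Phi(\mu)}\,\E_n[H_n]\to0
\end{equation}
for all $\mu>0$, $0\leq s<t$ and all $\sF_n(s)$-measurable $H_n$ with values
in $[0,1]$. Then $A_n\Rightarrow\Phi$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:abstract}]
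Fix $\mu$, $s$ and $H_n$ as in Lemma \ref{lem}, and for $t\geq s$ set
\[
  f_n(t)=\E_n\big[H_n e^{Z_n(s)-Z_n(t)}\big]\in[0,1],\qquad
  F_n(t)=\int_t^\infty f_n(u)\,du\in[0,1/\ld].
\]

\emph{Step 1: killing before the next reset is unlikely.}
The function $b$ is positive on $(0,\infty)$ and nondecreasing, so \ref{c2}
gives $\PP_n[A_n(t+\eps)-A_n(t)>y]\leq a(\eps)/b(y)$ for $t\geq 0$ and
$\eps,y>0$. In particular, $\{A_n(1)\}_n$ is tight. Let
$W_n(t)=e^{Z_n(t)-Z_n(\sigma_n(t))}$, with $W_n(t)=0$ if $\sigma_n(t)=\infty$.
Since $1-e^{-z}\leq z$,
\[
  \delta_n(t):=\E_n[1-W_n(t)]
  \leq\PP_n[\sigma_n(t)\geq t+\eps]+\frac{a(\eps)}{b(y)}+\ld\eps+\mu y.
\]
Letting $n\to\infty$, then $\eps\to0$, and then $y\to0$, we get
$\delta_n(t)\to0$ for each $t$.

\smallskip
\emph{Step 2: the mean residual lifetime is almost constant.}
For $t\geq s$, write $\sigma=\sigma_n(t)$ and $W=W_n(t)$. By additivity,
\[
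  \int_t^\infty e^{Z_n(t)-Z_n(u)}\,du=Q+W\cdot(Y_n\circ\theta_\sigma),
  \quad\text{where } Q=\int_t^\sigma e^{Z_n(t)-Z_n(u)}\,du
\]
and the second summand is $0$ if $\sigma=\infty$. Multiplying by
$H_ne^{Z_n(s)-Z_n(t)}$, taking expectations and using \eqref{smp}, we obtain
\[
  F_n(t)-r_nf_n(t)=\E_n\big[H_ne^{Z_n(s)-Z_n(t)}\big(Q-r_n(1-W)\big)\big].
\]
Now $0\leq\ld Q\leq1-e^{-\ld(\sigma-t)}\leq1-W$. Thus $Q$ and $r_n(1-W)$ both
lie between $0$ and $(1-W)/\ld$, and
\begin{equation}\label{key}
  |F_n(t)-r_nf_n(t)|\leq\delta_n(t)/\ld\to0.
\end{equation}
In the case $s=t=0$, $H_n=1$, this reads $\E_n[Y_n]-r_n\to0$, so both
sequences in \ref{c3} tend to $r(\mu)$. The limit is positive because
$Y_n\geq e^{-\ld-\mu A_n(1)}$ and $\{A_n(1)\}_n$ is tight.

\smallskip
\emph{Step 3: solving the equation.}
Let $c=1/r(\mu)\geq\ld$. The functions $\eta_n=cF_n-f_n$ are uniformly
bounded, and they tend to $0$ pointwise by \eqref{key}. Since $F_n$ is
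absolutely continuous with $F_n'=-f_n=-cF_n+\eta_n$ a.e., we have
\begin{equation}\label{ode}
  F_n(t)-e^{-c(t-s)}F_n(s)=\int_s^te^{-c(t-u)}\eta_n(u)\,du\to0.
\end{equation}
Substituting $cF_n=f_n+\eta_n$ gives $f_n(t)-e^{-c(t-s)}f_n(s)\to0$. After
multiplication by $e^{\ld(t-s)}$, this is \eqref{goal} with $\Phi(\mu)=c-\ld$,
and Lemma \ref{lem} applies.
\end{proof}

\subsection{One-dimensional diffusions}
Now let $X_n$ be a regular diffusion on an interval $I_n$, with no explosion
or killing. We write $\PP_n^x$ and $\PP_n^\nu$ for its laws from the point $x$
and from the distribution $\nu$, and $m_n$ for its speed measure. As in
\cite{TaiZit24}, the only standing requirement is positive recurrence, in the
following normalized form.

\begin{assumption}\label{ass}
Each $m_n$ is a probability measure on $I_n$.
\end{assumption}

Let $A_n$ be a finite, continuous, nondecreasing additive functional of $X_n$,
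with representing (Revuz) measure $K_n$. Thus, if $L_n(t,y)$ is the local time
of $X_n$ relative to $m_n$,
\begin{equation}\label{occ}
  t=\int_{I_n}L_n(t,y)\,m_n(dy)\quad\text{and}\quad
  A_n(t)=\int_{I_n}L_n(t,y)\,K_n(dy).
\end{equation}
We need one classical fact: the Green function of a one-dimensional diffusion,
with or without killing, is symmetric when taken relative to the speed measure
(see \cite[Chapter II]{BorSal02} or \cite[Chapters 4 and 5]{ItoMcK74}). For
the killing measure $\mu K_n$, it says that
\begin{equation}\label{sym}
  g_n(x,y):=\E_n^x\Big[\int_0^\infty e^{-Z_n(t)}\,L_n(dt,y)\Big]
  \quad\text{satisfies}\quad g_n(x,y)=g_n(y,x),\quad x,y\in I_n.
\end{equation}
A short derivation is recalled in Remark \ref{rem}\ref{r3}.

Given $x_n\in I_n$, let $T_n=\sigma_n(0)$ be its hitting time, and set
\[
  \zeta_n^\mu(x)=\E_n^x\big[e^{-\ld T_n-\mu A_n(T_n)}\big],
  \quad x\in I_n,\ \mu\geq0.
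\]
For probability measures $\nu$ and $m$, the relation $\nu\preceq_xm$ means
that $\int f\,d\nu\leq\int f\,dm$ whenever $f\geq0$ is nonincreasing to the
left of $x$ and nondecreasing to its right. We can now prove the main theorem,
\cite[Theorem 2.4]{TaiZit24}.

\begin{theorem}\label{thm:main}
Let Assumption \ref{ass} hold, let $x_n\in I_n$, and let $\nu_n$ be a
probability measure on $I_n$. Assume that:
\begin{enumerate}[label=(\alph*)]
\item\label{ca} $\PP_n^{\nu_n}\circ X_n(t)^{-1}\preceq_{x_n}m_n$ for all $n$
  and $t\geq0$, and $\int\zeta_n^0\,dm_n\to1$.
\item\label{cb} Condition \ref{c2} of Theorem \ref{thm:abstract} holds under
  $\PP_n^{\nu_n}$.
\item\label{cc} For each $\mu>0$, the sequence
  \[
    \Phi_n(\mu)=\mu\,\frac{\int\zeta_n^\mu\,dK_n}{\int\zeta_n^\mu\,dm_n}
  \]
  has a finite limit $\Phi(\mu)$.
\end{enumerate}
Then $A_n\Rightarrow\Phi$ under $\PP_n^{\nu_n}$.
\end{theorem}

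\begin{proof}
We apply Theorem \ref{thm:abstract} with $\PP_n=\PP_n^{\nu_n}$. Its condition
\ref{c2} is \ref{cb}.

\smallskip
\emph{Condition \ref{c1}.}
A path from $x$ to $x_n$ visits every point $y$ between them, so
$\zeta_n^\mu(x)\leq\zeta_n^\mu(y)$ by the strong Markov property. The order in
\ref{ca} therefore applies to $1-\zeta_n^\mu$ for each $\mu\geq0$. With
$\mu=0$ it gives
\[
  \E_n^{\nu_n}\big[1-e^{-\ld(\sigma_n(t)-t)}\big]
  =\E_n^{\nu_n}\big[1-\zeta_n^0(X_n(t))\big]
  \leq\int(1-\zeta_n^0)\,dm_n\to0,
\]
and \ref{c1} follows from Markov's inequality.

\smallskip
\emph{Condition \ref{c3}.}
The local time at $x_n$ does not grow before $T_n$. Hence, by \eqref{sym} and
the strong Markov property,
\[
  g_n(x_n,y)=g_n(y,x_n)=\zeta_n^\mu(y)\,g_n(x_n,x_n).
\]
We integrate this against $m_n$ and against $\ld m_n+\mu K_n$. By \eqref{occ}
and Tonelli's theorem,
\begin{align*}
  r_n&=\E_n^{x_n}\Big[\int_0^\infty e^{-Z_n(t)}\,dt\Big]
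      =g_n(x_n,x_n)\int\zeta_n^\mu\,dm_n,\\
  1&=\E_n^{x_n}\Big[\int_0^\infty e^{-Z_n(t)}\,dZ_n(t)\Big]
      =g_n(x_n,x_n)\Big(\ld\int\zeta_n^\mu\,dm_n+\mu\int\zeta_n^\mu\,dK_n\Big).
\end{align*}
The first equality in the second line holds because $Z_n$ increases
continuously from $0$ to $\infty$. As $0<r_n\leq1/\ld$, the factors on the
right are positive and finite. Dividing the second line by the first, we get
\begin{equation}\label{res}
  1/r_n=\ld+\Phi_n(\mu).
\end{equation}
By \ref{cc}, condition \ref{c3} holds with $1/r(\mu)-\ld=\Phi(\mu)$.
\end{proof}

\begin{remark}\label{rem}\
\begin{enumerate}[label=(\arabic*)]
\item In \cite{TaiZit24} it is also assumed that $\int\zeta_n^\mu\,d\nu_n\to1$
  for all $\mu$. This is automatic: the integral equals $1-\delta_n(0)$, which
  tends to $1$ by Step 1.

\item The first half of \ref{ca} alone gives, for every $n$, $t$ and $\mu>0$,
  \[
    \Big|\E_n^{\nu_n}\big[e^{-\mu A_n(t)}\big]-e^{-t\Phi_n(\mu)}\Big|
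    \leq2e^{\ld t}\Big(1+\frac{\Phi_n(\mu)}{\ld}\Big)
    \int(1-\zeta_n^\mu)\,dm_n.
  \]
  To see this, repeat Step 3 with $s=0$, $H_n=1$ and $c=\ld+\Phi_n(\mu)$.
  Since $\delta_n(u)=\E_n^{\nu_n}[1-\zeta_n^\mu(X_n(u))]$, relations
  \eqref{key} and \eqref{res} give
  $|\eta_n|\leq(c/\ld)\int(1-\zeta_n^\mu)\,dm_n$. The identity in \eqref{ode}
  becomes
  \[
    f_n(t)-e^{-ct}=e^{-ct}\eta_n(0)-\eta_n(t)
    +\int_0^tce^{-c(t-u)}\eta_n(u)\,du,
  \]
  and its right-hand side is at most $2\sup|\eta_n|$ in absolute value.

\item\label{r3} The symmetry \eqref{sym} follows from two basic properties of
  the unkilled diffusion: under $\PP_n^{m_n}$ it is reversible, and
  $\E_n^{m_n}[L_n(t,x)]=t$ for all $x\in I_n$. Indeed, let
  \[
    J_t(x,y)=\E_n^{m_n}\Big[\iint_{0\leq s\leq u\leq t}
    e^{Z_n(s)-Z_n(u)}\,L_n(ds,x)\,L_n(du,y)\Big].
  \]
  Reversing the path on $[0,t]$ reverses its local times, which are occupation
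  densities, and hence also the increments of $Z_n$. So $J_t(x,y)=J_t(y,x)$.
  Since $L_n(ds,x)$ is carried by $\{s:X_n(s)=x\}$, the strong Markov property
  gives
  \[
    J_t(x,y)=\int_0^t\E_n^x\Big[\int_0^{t-s}e^{-Z_n(u)}\,L_n(du,y)\Big]ds.
  \]
  Therefore $J_t(x,y)/t\to g_n(x,y)$ as $t\to\infty$, and $g_n$ is symmetric.
\end{enumerate}
\end{remark}

\section{Wright--Fisher and Feller diffusions}\label{sec:WF}

For the two examples of \cite{TaiZit24}, it is quicker to verify \eqref{goal}
by the martingale method than to compute $\Phi_n$.

\subsection{The scaling regime}
Let $\kappa\in\{0,1\}$ and $\beta,\alpha_n,\tau_n>0$, and let $X_n$ solve
\[
  dX_n=\frac{\alpha_n(1-\kappa X_n)-\beta X_n}{\tau_n}\,dt
  +\sqrt{\frac{2X_n(1-\kappa X_n)}{\tau_n}}\,dB,\qquad X_n(0)=0,
\]
where $B$ is a Brownian motion. This is the Wright--Fisher diffusion on
$I=[0,1]$ if $\kappa=1$, and the Feller (CIR) diffusion on $I=[0,\infty)$ if
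$\kappa=0$. In both cases, accessible endpoints reflect instantaneously. We
consider
\begin{equation}\label{regime}
  A_n(t)=\frac1{\tau_n}\int_0^tX_n(u)\,du,\quad\text{with }\tau_n\to0
  \text{ and }\gamma_n:=\frac{\alpha_n}{\tau_n}\to\gamma\in(0,\infty).
\end{equation}
The mean $M(t)=\E_n[X_n(t)]$ solves $\tau_nM'=\alpha_n-(\kappa\alpha_n+\beta)M$
with $M(0)=0$, so
\begin{equation}\label{mean}
  \sup_{t\geq0}\E_n[X_n(t)]\leq\alpha_n/\beta\to0
  \quad\text{and}\quad\E_n[A_n(1)]\leq\gamma_n/\beta.
\end{equation}

\subsection{The limit theorem}
The next result contains \cite[Theorems 3.3 and 3.4]{TaiZit24}, which treat
$\kappa=1$ with $\beta>1$, and $\kappa=0$ with $\tau_n=1/n$. As usual, $I_\nu$
is the modified Bessel function of the first kind.

\begin{theorem}\label{thm:WF}
In the regime \eqref{regime} we have $A_n\Rightarrow\Phi$, where
\[
  \Phi(\mu)=\gamma\sqrt\mu\,\frac{I_\beta(2\sqrt\mu)}{I_{\beta-1}(2\sqrt\mu)}
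  \ \text{ if }\kappa=1,\qquad
  \Phi(\mu)=\frac\gamma2\Big(\sqrt{\beta^2+4\mu}-\beta\Big)
  \ \text{ if }\kappa=0.
\]
\end{theorem}

\begin{proof}
Fix $\mu>0$. We use a solution $h$ of
\begin{equation}\label{test}
  (1-\kappa x)h''-\beta h'=\mu h,\qquad h(0)=1.
\end{equation}
For $\kappa=0$, take $h(x)=e^{-\ell x}$, where $\ell>0$ and
$\ell^2+\beta\ell=\mu$. For $\kappa=1$, take $h(x)=p(1-x)/p(1)$, where the
entire function
\[
  p(y)=\sum_{k\geq0}\frac{(\mu y)^k}{k!\,\Gamma(\beta+k)}
\]
satisfies $yp''+\beta p'=\mu p$. The series defining $I_\nu$ gives
$p(1)=\mu^{(1-\beta)/2}I_{\beta-1}(2\sqrt\mu)$ and
$p'(1)=\mu^{1-\beta/2}I_\beta(2\sqrt\mu)$. In both cases, therefore,
$\Phi(\mu)=-\gamma h'(0)$, and $h$, $h'$ and $h''$ are bounded on $I$.

If $\sG_n$ is the generator of $X_n$, then \eqref{test} yields
\[
  v_n:=\sG_nh-\frac{\mu x}{\tau_n}h+\Phi(\mu)h
  =\gamma_n(1-\kappa x)h'+\Phi(\mu)h.
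\]
The functions $h$ and $v_n$ are Lipschitz on $I$, uniformly in $n$, and
$v_n(0)=(\gamma_n-\gamma)h'(0)\to0$. By \eqref{mean}, $h(X_n(u))\to1$ and
$v_n(X_n(u))\to0$ in $L^1$, uniformly in $u$.

Take $s<t$ and $H_n$ as in Lemma \ref{lem}. The process
$D_n(u)=e^{(u-s)\Phi(\mu)-\mu(A_n(u)-A_n(s))}$ is bounded on $[s,t]$,
uniformly in $n$. In It\^o's formula for $D_nh(X_n)$ the stochastic integral
has a bounded integrand, so
\[
  \E_n\big[H_nD_n(t)h(X_n(t))\big]-\E_n\big[H_nh(X_n(s))\big]
  =\int_s^t\E_n\big[H_nD_n(u)v_n(X_n(u))\big]\,du\to0.
\]
Hence $\E_n[H_nD_n(t)]-\E_n[H_n]\to0$, which is \eqref{goal}. Since
$\{A_n(1)\}_n$ is tight by \eqref{mean}, Lemma \ref{lem} applies.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem}}\label{app}

\emph{Step 1: finite-dimensional distributions.}
With $s=0$ and $H_n=1$, \eqref{goal} gives
$\E_n[e^{-\mu A_n(t)}]\to e^{-t\Phi(\mu)}$, and the tightness of
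$\{A_n(1)\}_n$ forces $\Phi(0+)=0$. By the continuity theorem, each
$e^{-t\Phi}$ is the Laplace transform of a probability measure on
$[0,\infty)$. These measures form a weakly continuous convolution semigroup,
so $\Phi$ is the Laplace exponent of a subordinator $A$.

Let $0=t_0<\dots<t_k$ and $\mu_1,\dots,\mu_k>0$. Then
\[
  \E_n\Big[\prod_{j=1}^ke^{-\mu_j(A_n(t_j)-A_n(t_{j-1}))}\Big]
  \to\prod_{j=1}^ke^{-(t_j-t_{j-1})\Phi(\mu_j)}.
\]
This follows by induction on $k$ from \eqref{goal}, with $H_n$ the product of
the first $k-1$ factors. So the finite-dimensional distributions of $A_n$
converge to those of $A$.

\smallskip
\emph{Step 2: the $M_1$-topology.}
If $w_n$ and $w$ are nondecreasing \cd{} paths and $w_n(q)\to w(q)$ for every
rational $q\geq0$, then $w_n\to w$ in $M_1$; see
\cite[Corollary 12.5.1 and Section 12.9]{Whi02}. In other words, such a path
is a continuous function of the sequence of its values at rational times, when
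the set of these sequences has the product topology. By Step 1, $(A_n(q))_q$
converges in law to $(A(q))_q$ in that topology. The continuous mapping
theorem completes the proof. \qed

\end{document}
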